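\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{maincorollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lT}{\ell_T}
\newcommand{\leT}{\le_T}
\newcommand{\eps}{\varepsilon}
\newcommand{\Red}{\operatorname{Red}}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\Vh}{\widehat V}

\title[Prefixes of Coxeter elements: a short proof]{A short proof that prefixes of Coxeter elements\\ are Coxeter elements}
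\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $x$ lie below a Coxeter element in the absolute order of a Coxeter system of finite rank, and let $P(x)$ be generated by the reflections below $x$. Wegener recently showed that $x$ is a Coxeter element for the canonical generators of $P(x)$, that every reduced reflection factorization of $x$ generates $P(x)$, and that these factorizations form one Hurwitz orbit. His proof unfolds the Coxeter system and then uses the representation theory of hereditary algebras. We give a short proof which needs neither step. It counts the inversions of $x$ with signs, by means of one of Dyer's twisted length functions.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In the dual approach to Coxeter and Artin groups one likes to argue by induction, passing from a Coxeter element to a prefix and treating that prefix as a Coxeter element of a smaller group. For arbitrary Coxeter groups this step was justified only recently, by Wegener \cite{We}. His theorem speaks about nothing but reflections, and the aim of this note is to prove it with nothing but reflections and their roots. We begin with the statement.

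Fix a Coxeter system $(W,S)$ of finite rank $n$, and denote by $T$ the set of conjugates of elements of $S$, the \emph{reflections}. Let $\ell_S$ and $\lT$ be the word lengths on $W$ for the generating sets $S$ and $T$. The \emph{absolute order} is given by
\[
u\leT v\quad\Longleftrightarrow\quad \lT(v)=\lT(u)+\lT(u^{-1}v).
\]
Multiplying the $n$ elements of $S$ in any order gives a \emph{Coxeter element} $c$, and the elements of $[1,c]_T=\{x\in W\mid x\leT c\}$ are its \emph{prefixes}. If $\lT(x)=k$, then $\Red_T(x)$ denotes the set of all $(t_1,\dots,t_k)\in T^k$ with product $x$. The \emph{Hurwitz action} of the braid group on this set is generated by the moves
\[
(\dots,t_i,t_{i+1},\dots)\longmapsto(\dots,t_{i+1},\,t_{i+1}t_it_{i+1},\dots).
\]
The subgroup
\[
P(x)=\langle t\in T\mid t\leT x\rangle,
\]
like every subgroup generated by reflections, carries a canonical set $\chi(P(x))$ of Coxeter generators \cite{De89,Dy90}.

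Whether a prefix $x$ is a Coxeter element of $P(x)$, and whether $\Red_T(x)$ is a single Hurwitz orbit, was asked in \cite{Pa} and \cite{G}. Both questions had been settled for finite groups \cite{Be03}, for affine groups \cite{PS21}, in rank three \cite{DPS}, and for Weyl groups of symmetrisable Kac--Moody algebras \cite{HK16}. In all Coxeter groups of finite rank, transitivity was known for $c$ itself \cite{IS10} and for parabolic Coxeter elements \cite{BDSW14}. The general answer is the following theorem of \cite{We}.

\begin{maintheorem}
Suppose that $c$ is a Coxeter element of a Coxeter system $(W,S)$ of finite rank, that $x\in[1,c]_T$ has reflection length $k$, and that $(t_1,\dots,t_k)\in\Red_T(x)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The reflections $t_1,\dots,t_k$ generate $P(x)$.
\item The set $\chi(P(x))$ has exactly $k$ elements, and they can be numbered $r_1,\dots,r_k$ so that $x=r_1\cdots r_k$. Thus $x$ is a Coxeter element of $(P(x),\chi(P(x)))$.
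\item $\Red_T(x)$ is a single Hurwitz orbit.
\end{enumerate}
\end{maintheorem}

As noted in \cite{We}, assertions (i) and (iii) are invariant under conjugation, which gives the following.

\begin{maincorollary}
Assertions \textup{(i)} and \textup{(iii)} remain true if $c$ is only conjugate to a Coxeter element.
\end{maincorollary}

The heart of the matter is to show that $x$ has length $k$ with respect to $\chi(P(x))$. By a formula of Dyer, this means that at most $k$ inversions of $x$ belong to $P(x)$. Wegener obtains the bound by mapping $W$ to a Coxeter group with labels in $\{2,3,\infty\}$, where the results of Hubery and Krause \cite{HK16} on exceptional sequences of modules are available. We argue directly. One gets from $x$ to $c$ by multiplying with $n-k$ reflections. If $\ell_S$ increased at each of these steps, then $x$ would have at most $k$ inversions altogether. This fails in general, but it becomes true when inversions are counted with suitable signs. With these signs the inversions of $x$ outside the span of the roots of $t_1,\dots,t_k$ cancel, while those inside count $+1$ each.

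Counting inversions with signs is an idea of Dyer \cite{Dy92}, and the span just mentioned is studied by Gobet \cite{G}. The passage from the length of $x$ to (i)--(iii) is adapted from \cite[Lemma~3.2 and Section~6]{We}. What we add is the choice of signs and the resulting inequality, Proposition~\ref{prop:key}.

Section~\ref{sec:prelim} states all the results we quote. Apart from textbook facts, these are the theorem of Deodhar and Dyer on reflection subgroups and the main result of \cite{BDSW14}; both are also used in \cite{We}. Section~\ref{sec:moved} contains a lemma of linear algebra, Section~\ref{sec:twisted} proves three properties of signed inversion counts, and Section~\ref{sec:proof} deduces the Main Theorem.

\medskip
\noindent\textbf{Disclosure of AI tools.} The proof and the text were produced by an AI model, Claude.

\section{Preliminaries}\label{sec:prelim}

From now on $S=\{s_1,\dots,s_n\}$ is numbered so that $c=s_1\cdots s_n$, and $m_{ij}$ is the order of $s_is_j$.

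\subsection{Roots}
The geometric representation $V$ of $W$ has a basis $\alpha_1,\dots,\alpha_n$ and a symmetric bilinear form with $B(\alpha_i,\alpha_j)=-\cos(\pi/m_{ij})$, read as $-1$ if $m_{ij}=\infty$. The generator $s_i$ acts by $v\mapsto v-2B(\alpha_i,v)\alpha_i$. We write $\Phi$ for the set of roots $w(\alpha_i)$, and $\Phi^+$ for the set of roots with nonnegative coordinates, and we put $\Phi^-=-\Phi^+$. For $w\in W$ let
\[
\Inv(w)=\Phi^+\cap w(\Phi^-),\qquad N(w)=\{t\in T\mid\ell_S(tw)<\ell_S(w)\}.
\]
The elements of $\Inv(w)$ are the \emph{inversions} of $w$.

\begin{theorem}[{\cite[Sections~5.3--5.7]{Hum90}}]\label{thm:roots}
We have $\Phi=\Phi^+\sqcup\Phi^-$. There is a bijection $t\mapsto\alpha_t$ from $T$ to $\Phi^+$ such that $\alpha_t=\pm w(\alpha_i)$ whenever $t=ws_iw^{-1}$, and
\begin{equation}\label{eq:refl}
t(v)=v-2B(\alpha_t,v)\,\alpha_t,\qquad B(\alpha_t,\alpha_t)=1.
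\end{equation}
For every $w\in W$ it maps $N(w)$ onto $\Inv(w)$, and $|\Inv(w)|=\ell_S(w)$.
\end{theorem}

\subsection{Reflection length and the Hurwitz action}
A Hurwitz move changes neither the product of a tuple nor the subgroup which its entries generate. Any given entry can be brought to the first position by such moves. Hence a reflection $t$ satisfies $t\leT x$ exactly when it occurs in some element of $\Red_T(x)$. In other words,
\begin{equation}\label{eq:P}
P(x)\text{ is generated by the entries of all the tuples in }\Red_T(x).
\end{equation}
In particular $x\in P(x)$.

\begin{theorem}[{\cite[Theorem~1.3]{BDSW14}}]\label{thm:bdsw}
Let $(W',S')$ be a Coxeter system of finite rank with reflections $T'$. If $w$ is a product of pairwise distinct elements of $S'$, then $\Red_{T'}(w)$ is a single Hurwitz orbit.
\end{theorem}

\subsection{Reflection subgroups}
If $W'\subseteq W$ is a subgroup generated by reflections, its \emph{canonical generators} are the elements of $\chi(W')=\{t\in T\mid N(t)\cap W'=\{t\}\}$.

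\begin{theorem}[{\cite[Theorem~3.3]{Dy90}, see also \cite{De89}}]\label{thm:dyer}
The pair $(W',\chi(W'))$ is a Coxeter system, possibly of infinite rank. Its set of reflections is $W'\cap T$, and its length function is
\[
\ell_{\chi(W')}(w)=|N(w)\cap W'|\qquad(w\in W').
\]
\end{theorem}

We also recall that for a Coxeter system $(W',S')$ of any rank and any $J\subseteq S'$, the pair $(\langle J\rangle,J)$ is a Coxeter system and $\langle J\rangle\cap S'=J$ \cite[Chapter~IV, \S1.8]{Bo68}.

\section{A lemma on moved spaces}\label{sec:moved}

Since $B$ may be degenerate, we enlarge $V$ in the usual way. Let $\Vh=V\oplus\R\omega_1\oplus\dots\oplus\R\omega_n$, and extend $B$ symmetrically by $B(\alpha_i,\omega_j)=\delta_{ij}$ and $B(\omega_i,\omega_j)=0$. Let $s_i$ act on $\Vh$ by the same formula as on $V$. The Coxeter relations still hold: if $i\ne j$ and $m_{ij}<\infty$, then $B$ is positive definite on the plane spanned by $\alpha_i$ and $\alpha_j$, so $\Vh$ is the direct sum of this plane and its orthogonal complement, and $(s_is_j)^{m_{ij}}$ is trivial on both. The action preserves $B$, so \eqref{eq:refl} holds for all $v\in\Vh$.

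The \emph{moved space} of $w\in W$ is $M(w)=(1-w)\Vh$. From \eqref{eq:refl} and the identity $1-uw=(1-u)w+(1-w)$ we get
\begin{equation}\label{eq:moved}
M(t)=\R\alpha_t\quad(t\in T),\qquad M(uw)\subseteq M(u)+M(w)\quad(u,w\in W).
\end{equation}
In particular $M(w)\subseteq V$. The next lemma is known in substance. For finite $W$ it goes back to Carter \cite{Ca72}, and in general one may compare the absolute moved spaces of \cite[Section~3]{G}, which are studied there by means of the Euler form.

\begin{lemma}\label{lem:moved}
Let $x\in[1,c]_T$, $(t_1,\dots,t_k)\in\Red_T(x)$ and $(t_{k+1},\dots,t_m)\in\Red_T(x^{-1}c)$. Put $\beta_j=\alpha_{t_j}$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item We have $m=n$, and $\beta_1,\dots,\beta_n$ is a basis of $V$.
\item $M(x)=\spn(\beta_1,\dots,\beta_k)$.
\item $\alpha_t\in M(x)$ for every $t\in P(x)\cap T$.
\end{enumerate}
\end{lemma}

\begin{proof}
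The vector $\omega_j$ is fixed by $s_i$ for $i\ne j$, and $s_j(\omega_j)=\omega_j-2\alpha_j$. Therefore
\[
(1-c)\,\omega_j=2\,s_1\cdots s_{j-1}(\alpha_j)\in2\alpha_j+\spn(\alpha_1,\dots,\alpha_{j-1}),
\]
and so $M(c)=V$. Now \eqref{eq:moved} gives $M(x)\subseteq\spn(\beta_1,\dots,\beta_k)$ and
\[
V=M(c)\subseteq M(x)+\spn(\beta_{k+1},\dots,\beta_m).
\]
Since $m=\lT(c)\le n$, comparing dimensions proves (a) and (b).

Part (b) applies to every tuple in $\Red_T(x)$. By \eqref{eq:P} and \eqref{eq:moved} it follows that $M(w)\subseteq M(x)$ for all $w\in P(x)$. Taking $w=t$ gives (c).
\end{proof}

\section{Twisted lengths}\label{sec:twisted}

\begin{definition}
A function $\eps\colon\Phi\to\Z$ is \emph{odd} if $\eps(-\gamma)=-\eps(\gamma)$ for all $\gamma\in\Phi$. The \emph{twisted length} attached to an odd function $\eps$ is
\[
\ell_\eps(w)=\sum_{\gamma\in\Inv(w)}\eps(\gamma)\qquad(w\in W).
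\]
\end{definition}

For the sign functions of Lemma~\ref{lem:up} below, these are twisted length functions in the sense of Dyer, and Lemmas~\ref{lem:cocycle} and~\ref{lem:up} are basic facts of his theory \cite{Dy92}; see also \cite{Ed07}. We include the proofs.

\begin{lemma}\label{lem:cocycle}
If $\eps$ is odd, then $\ell_\eps(uw)=\ell_\eps(u)+\ell_{\eps\circ u}(w)$ for all $u,w\in W$.
\end{lemma}

\begin{proof}
Let $p\colon\Phi\to\{0,1\}$ be the indicator function of $\Phi^+$. The difference $p(\gamma)-p(w^{-1}\gamma)$ equals $1$ on $\Inv(w)$, equals $-1$ on $-\Inv(w)$, and vanishes elsewhere. As $\eps$ is odd,
\[
2\ell_\eps(w)=\sum_{\gamma\in\Phi}\eps(\gamma)\bigl(p(\gamma)-p(w^{-1}\gamma)\bigr),
\]
a sum with finitely many nonzero terms. Consequently
\[
2\ell_\eps(uw)-2\ell_\eps(u)=\sum_{\gamma\in\Phi}\eps(\gamma)\bigl(p(u^{-1}\gamma)-p(w^{-1}u^{-1}\gamma)\bigr).
\]
Substituting $u\gamma$ for $\gamma$ turns the right-hand side into $2\ell_{\eps\circ u}(w)$.
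\end{proof}

\begin{lemma}\label{lem:cancel}
Let $\eta$ be odd, and let $t_1,\dots,t_k$ be reflections with $\eta\circ t_i=\eta$ for all $i$. Then $\ell_\eta(t_1\cdots t_k)=0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:cocycle}, $\ell_\eta$ restricts to a homomorphism $\langle t_1,\dots,t_k\rangle\to\Z$. Such a homomorphism vanishes on involutions.
\end{proof}

For $a\in\R^d$ let $\sgn a$ be the sign of the first nonzero coordinate of $a$, and let $\sgn a=0$ if there is none. Note that a sum of two vectors of sign $-1$ has sign $-1$.

\begin{lemma}\label{lem:up}
Let $f\colon V\to\R^d$ be a linear map which vanishes on no root, and put $\eps(\gamma)=\sgn f(\gamma)$. If $u\in W$ and $t\in T$ satisfy $\eps(u\alpha_t)=1$, then $\ell_\eps(ut)\ge\ell_\eps(u)+1$.
\end{lemma}

\begin{proof}
The map $\gamma\mapsto\gamma'=-t(\gamma)$ is an involution of $\Inv(t)$, and it fixes $\alpha_t\in\Inv(t)$. By Lemma~\ref{lem:cocycle},
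\[
2\bigl(\ell_\eps(ut)-\ell_\eps(u)\bigr)=\sum_{\gamma\in\Inv(t)}\bigl(\eps(u\gamma)+\eps(u\gamma')\bigr).
\]
By \eqref{eq:refl}, $\gamma+\gamma'$ is a multiple of $\alpha_t$. It is a positive multiple, because all three roots are positive. Hence $f(u\gamma)+f(u\gamma')$ has sign $1$, and so $\eps(u\gamma)$ and $\eps(u\gamma')$ are not both $-1$. Every term of the sum is therefore nonnegative, and the term for $\gamma=\alpha_t$ equals $2$.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

Let $x\in[1,c]_T$, $k=\lT(x)$ and $(t_1,\dots,t_k)\in\Red_T(x)$.

\begin{proposition}\label{prop:key}
At most $k$ inversions of $x$ lie in $M(x)$.
\end{proposition}

\begin{proof}
Choose $t_{k+1},\dots,t_n$ as in Lemma~\ref{lem:moved}, so that $c=t_1\cdots t_n$ and the roots $\beta_j=\alpha_{t_j}$ form a basis of $V$. Let $b_1,\dots,b_n$ be the coordinate functions for this basis. By \eqref{eq:refl}, the reflection $t_i$ changes only the coordinate $b_i$. Let $h$ be the linear form on $V$ with $h(\alpha_i)=1$ for all $i$; it is positive on $\Phi^+$ and negative on $\Phi^-$. Define two odd functions on $\Phi$ by
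\[
\eps(\gamma)=\sgn\bigl(b_n(\gamma),\dots,b_{k+1}(\gamma),h(\gamma)\bigr),\qquad
\eta(\gamma)=\sgn\bigl(b_n(\gamma),\dots,b_{k+1}(\gamma)\bigr).
\]

We first bound $\ell_\eps(x)$. For $k<j\le n$ the root $t_1\cdots t_{j-1}(\beta_j)$ has coordinates $b_n=\dots=b_{j+1}=0$ and $b_j=1$, so $\eps$ takes the value $1$ on it. Lemma~\ref{lem:up} gives $\ell_\eps(t_1\cdots t_j)\ge\ell_\eps(t_1\cdots t_{j-1})+1$. Adding these $n-k$ inequalities, we find
\[
\ell_\eps(x)+(n-k)\le\ell_\eps(c)\le|\Inv(c)|\le n,
\]
that is, $\ell_\eps(x)\le k$.

Now we evaluate $\ell_\eps(x)$. By Lemma~\ref{lem:moved}(b), $M(x)$ is the common kernel of $b_{k+1},\dots,b_n$. So a positive root $\gamma$ satisfies $\eps(\gamma)=\eta(\gamma)$ if it lies outside $M(x)$, and $\eps(\gamma)=1$, $\eta(\gamma)=0$ if it lies inside. Thus
\[
\ell_\eps(x)=\ell_\eta(x)+|\Inv(x)\cap M(x)|.
\]
Finally, $t_1,\dots,t_k$ do not change the coordinates $b_{k+1},\dots,b_n$. Hence they preserve $\eta$, and $\ell_\eta(x)=0$ by Lemma~\ref{lem:cancel}.
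\end{proof}

\begin{example}
In type $\widetilde A_2$ take $c=s_1s_2s_3$ and $(t_1,t_2,t_3)=(s_1,\,s_2s_3s_2,\,s_2)$. The prefix $x=t_1t_2$, for which $P(x)$ is not parabolic, also appears in \cite{HK16,G}. Here $b_3$ is the coefficient of $\alpha_2$ minus that of $\alpha_3$. The inversions of $x$ are
\[
\alpha_1,\qquad\alpha_1+\alpha_2,\qquad2\alpha_1+\alpha_2+\alpha_3,\qquad\alpha_1+\alpha_3,
\]
and the first three are those of $c$. On these four roots $\eps$ takes the values $1,1,1,-1$, and $\eta$ takes the values $0,1,0,-1$. So from $x$ to $c$ the ordinary length drops from $4$ to $3$, while the twisted length rises from $2$ to $3$. Exactly two inversions of $x$ lie in $M(x)$.
\end{example}

\begin{proof}[Proof of the Main Theorem]
Write $P=P(x)$. By Theorem~\ref{thm:dyer}, Lemma~\ref{lem:moved}(c) and Proposition~\ref{prop:key},
\[
\ell_{\chi(P)}(x)=|N(x)\cap P|\le|\Inv(x)\cap M(x)|\le k.
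\]
Since $\chi(P)\subseteq T$ and $\lT(x)=k$, equality holds. Thus there is a tuple $(r_1,\dots,r_k)\in\Red_T(x)$ with entries in $\chi(P)$. These entries are pairwise distinct, because their roots are linearly independent by Lemma~\ref{lem:moved}(a).

\emph{(iii)} Let $A\in\Red_T(x)$. Its entries lie in $P\cap T$, so they are reflections of $(P,\chi(P))$ by Theorem~\ref{thm:dyer}. Writing them as conjugates of canonical generators involves only finitely many elements of $\chi(P)$. Let $J$ consist of these elements and $r_1,\dots,r_k$. Then $(\langle J\rangle,J)$ is a Coxeter system of finite rank, and its set of reflections $T_J$ contains the entries of $A$. As $T_J\subseteq T$, both $A$ and $(r_1,\dots,r_k)$ belong to $\Red_{T_J}(x)$. By Theorem~\ref{thm:bdsw}, $A$ lies in the Hurwitz orbit of $(r_1,\dots,r_k)$.

\emph{(i)} By (iii), all tuples in $\Red_T(x)$ generate the same subgroup. By \eqref{eq:P}, this subgroup is $P$.

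\emph{(ii)} Applying (i) to $(r_1,\dots,r_k)$ gives $P=\langle r_1,\dots,r_k\rangle$. Hence
\[
\chi(P)=\langle r_1,\dots,r_k\rangle\cap\chi(P)=\{r_1,\dots,r_k\}.
\]
This set has $k$ elements, and $x=r_1\cdots r_k$.
\end{proof}

\end{document}
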